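\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\bs}{\beta_s^*}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent(#1)\ \emph{#2}}

\begin{document}

\title{On the classification of maximal spectra of semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P10, 54D40; Secondary 54C30, 57Q25}
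\keywords{Ring of semialgebraic functions, maximal spectrum, semialgebraic Stone--\v{C}ech compactification, remainder, link at infinity, Hauptvermutung}

\begin{abstract}
We classify up to homeomorphism the maximal spectra $\bs M$ of all locally compact semialgebraic sets $M$, as well as their remainders $\partial M:=\bs M\setminus M$. Once endpoints are deleted, two maximal spectra are homeomorphic if and only if the completed rings of semialgebraic functions are isomorphic. Equivalently, the sets are related by a homeomorphism that agrees at infinity with semialgebraic maps to every finite order, as does its inverse. The remainder is classified by a piecewise linear condition on the link at infinity. Among sets whose link is a closed PL manifold of dimension $\neq4$, the topology of $\partial M$ is a complete invariant of the PL type of the link. On the other hand, it does not separate Milnor's counterexamples to the Hauptvermutung. These results rest on a rigidity theorem for arbitrary homeomorphisms between remainders.
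\end{abstract}

\maketitle

\section*{Introduction}

Let $M\subset\R^m$ be a semialgebraic set. A \emph{semialgebraic map} will always be a continuous map with semialgebraic graph. We write $\Ss(M)$ for the ring of semialgebraic functions on $M$ and $\Ss^*(M)$ for the subring of the bounded ones. These rings have homeomorphic maximal spectra. The resulting compact Hausdorff space $\bs M$ is the \emph{semialgebraic Stone--\v{C}ech compactification} of $M$ \cite{fg1}, and $\partial M:=\bs M\setminus M$ is its \emph{remainder}.

Fernando and Gamboa studied in \cite{fg2,fg3} how much of $M$ can be read from these objects. The ring $\Ss(M)$ determines $M$ up to semialgebraic homeomorphism, a fact that they trace back in \cite{fg3} to Schwartz. For the maximal spectrum they obtained a topological conclusion. Let $\eta(M)$ be the finite set of \emph{endpoints} of $M$, at which $M$ looks like $[0,1)$ at $0$. If $M$ and $N$ are locally compact, every homeomorphism $\bs N\to\bs M$ maps $N\setminus\eta(N)$ onto $M\setminus\eta(M)$ \cite[Thm.~4]{fg2}. They also showed by an example that a homeomorphism between semialgebraic sets need not extend to the maximal spectra.

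Thus the information carried by $\bs M$ lies somewhere between the topological type and the semialgebraic type of $M\setminus\eta(M)$, and these two types are known to differ \cite{mi,sy}. Our aim is to locate it exactly, for all locally compact (equivalently, locally closed) semialgebraic sets, whatever their singularities.

\subsection*{Main results}
\emph{From now on $M$ and $N$ are locally compact semialgebraic sets.} Let $\Ff(M)$ be the ring of continuous functions $f:M\to\R$ with the following property: for each strictly positive $\veps\in\Ss(M)$ there is $g\in\Ss(M)$ with $|f-g|<\veps$. This is the completion of $\Ss(M)$ for the topology used in Efroymson's approximation theorem. Its elements are approximated at infinity, to every order, by semialgebraic functions, much as a formal series is approximated by polynomials. We call a continuous map $h:N\to M$ \emph{formal} if $f\circ h\in\Ff(N)$ for all $f\in\Ss(M)$. A \emph{formal homeomorphism} is a homeomorphism $h$ such that $h$ and $h^{-1}$ are formal.

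Deleting the endpoints does not change $\Ss^*(M)$ \cite[\S1]{fg2}, so the hypothesis of the first theorem is no restriction.

\begin{mthm}[Classification of maximal spectra]\label{main1}
Assume that $M$ and $N$ have no endpoints. The following are equivalent:
\begin{itemize}
\item[(i)] $\bs N$ and $\bs M$ are homeomorphic.
\item[(ii)] The rings $\Ff(N)$ and $\Ff(M)$ are isomorphic.
\item[(iii)] There is a formal homeomorphism $N\to M$.
\end{itemize}
\end{mthm}

The set $M$ has a closed neighborhood of infinity that is semialgebraically homeomorphic to $L(M)\times(0,1]$ for some compact polyhedron $L(M)$, the \emph{link at infinity}. We call a semialgebraic map $q:P\to P'$ between compact sets a \emph{degeneration} if there is a semialgebraic homotopy $(q_s)_{s\in[0,1]}$ such that $q_0=q$ and $q_s$ is a homeomorphism for $s>0$. Two compact semialgebraic sets $L,L'$ are \emph{interleaved} if there is a sequence of semialgebraic maps
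\[
Q_0\xleftarrow{\ p_0\ }Q_1\xleftarrow{\ p_1\ }Q_2\xleftarrow{\ p_2\ }\cdots
\]
in which every $p_j\circ p_{j+1}$ is a degeneration and $Q_j$ is semialgebraically homeomorphic to $L$ for $j$ even and to $L'$ for $j$ odd. Finally, let $\Tt(M)$ be the quotient of $\Ss^*(M)$ by the ideal of functions that tend to $0$ at infinity.

\begin{mthm}[Classification of remainders]\label{main2}
The following are equivalent:
\begin{itemize}
\item[(i)] $\partial N$ and $\partial M$ are homeomorphic.
\item[(ii)] The rings $\Tt(N)$ and $\Tt(M)$ are isomorphic.
\item[(iii)] There is a formal homeomorphism $L(N)\times(0,1]\to L(M)\times(0,1]$.
\item[(iv)] $L(M)$ and $L(N)$ are interleaved.
\end{itemize}
In \emph{(iv)} one may take the $Q_j$ to be polyhedra and the $p_j$ to be PL maps.
\end{mthm}

For manifolds the last condition takes a familiar form.

\begin{mthm}[PL type at infinity]\label{main3}
Suppose that $L(M)$ and $L(N)$ are closed PL $n$-manifolds. If $n\neq4$, then $\partial M$ and $\partial N$ are homeomorphic if and only if $L(M)$ and $L(N)$ are PL homeomorphic. If $n=4$ and the remainders are homeomorphic, then $L(N)$ is obtained from $L(M)$ by connected sums with PL homotopy $4$-spheres.
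\end{mthm}

Examples \ref{ex} show that $\bs M$ is strictly finer than the topological type of $M$, and that $\partial M$ is strictly coarser than the semialgebraic type at infinity.

The difficulty in all three theorems is to extract semialgebraic information from a map that is only a homeomorphism. This is done by the next result, in which $\widehat f$ denotes the continuous extension of a bounded semialgebraic map $f$ to the maximal spectrum.

\begin{mthm}[Rigidity]\label{main4}
Assume that $N$ has local dimension $\geq3$ outside a compact set. Let $\gamma:\partial N\to\partial M$ be a homeomorphism and $f:M\to\R^r$ a bounded semialgebraic map. Then there is a compact totally disconnected set $E\subset\R^r$ with the following property. Each point of $\R^r\setminus E$ has a neighborhood $U$ such that $\widehat f\circ\gamma=\widehat g$ on $(\widehat f\circ\gamma)^{-1}(U)$ for some bounded semialgebraic map $g:N\to\R^r$.
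\end{mthm}

Theorem \ref{main4} is in the spirit of the reconstruction of algebraic varieties from their Zariski topology, due to Koll\'ar--Lieblich--Olsson--Sawin \cite{klos} and Castle--O'Gorman \cite{co}. Here, however, the spaces are Hausdorff, and we are not given that $\gamma$ preserves any class of subvarieties. The analytic part of the proof, Proposition \ref{section}, concerns maps that pull hyperplanes back to algebraic hypersurfaces. Related questions appear in Timorin's work on planarizations \cite{ti} and in the Hartogs-type theorems of \cite{kkk}; we do not use those results. On the topological side we adapt Brown's theorem on inverse limits \cite{br} and Cohen's method of dual cells \cite{c1,c2}.

\subsection*{Structure of the article}
Section \ref{s1} collects elementary facts on remainders, formal maps and collars. Theorem \ref{main4} is proved in Section \ref{s2}, Theorems \ref{main2} and \ref{main3} in Section \ref{s3}, and Theorem \ref{main1} in Section \ref{s4}, which ends with the examples. The parts of dimension $\leq2$, to which the rigidity theorem does not apply, are treated in Appendix \ref{app}.

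\section{Preliminaries on remainders and formal maps}\label{s1}

We use freely the triangulation theorem, the semialgebraic Tietze theorem and Hardt's triviality theorem \cite[9.2.1, 2.6.9, 9.3.2]{bcr}. We also use the fact that semialgebraically homeomorphic compact polyhedra are PL homeomorphic \cite{sy}. The closed set of points where a semialgebraic set $X$ has local dimension $\geq d$ is denoted $X^{\geq d}$.

We embed $M$ and $N$ as closed subsets of Euclidean spaces and put $\tau(x):=1/(1+\|x\|^2)$. Then $\partial M=\{\widehat\tau=0\}$. If $A,B\subset M$ are closed and semialgebraic, we regard $\partial A$ and $\partial B$ as closed subsets of $\partial M$, and then $\partial(A\cup B)=\partial A\cup\partial B$ and $\partial(A\cap B)=\partial A\cap\partial B$ \cite[\S1]{fg2}.

Functions of one variable with semialgebraic graph have polynomial growth. Hence a strictly positive $\veps\in\Ss(M)$ is bounded below by some $a\tau^k$ with $a>0$. For the same reason, given $f\in\Ss(\R^m)$ and $k\geq 1$, there is an integer $e$ such that for all large $R$
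\begin{equation}\label{unif}
\|x\|\leq R,\quad\|x-x'\|\leq R^{-e}\quad\Longrightarrow\quad|f(x)-f(x')|\leq R^{-k}.
\end{equation}

\subsection{Tame maps}
A map $\partial M\to\R^r$ is \emph{tame} if it equals $\widehat f|_{\partial M}$ for a bounded semialgebraic map $f:M\to\R^r$. The tame functions form the ring $\Tt(M)$, which is dense in the ring of continuous functions on $\partial M$ by the Stone--Weierstrass theorem. The image of a tame map is a compact semialgebraic set, namely $\{a:\ (a,0)\in\cl((f,\tau)(M))\}$. A tame map followed by a semialgebraic map on its image is tame.

\subsection{Formal maps}
On compact sets every continuous function is a uniform limit of polynomials. So a continuous function $f$ lies in $\Ff(M)$ if and only if for each $k$ there is $g\in\Ss(M)$ with $f-g=O(\tau^k)$. On a product $L\times(0,1]$ with $L$ compact, the second coordinate $t$ may be used in place of $\tau$.

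\begin{lem}\label{formal}
\emph{(i)} A map $h:N\to M$ whose coordinates lie in $\Ff(N)$ is formal.

\emph{(ii)} A formal homeomorphism $N\to M$ induces isomorphisms $\Ff(M)\cong\Ff(N)$ and $\Tt(M)\cong\Tt(N)$.

\emph{(iii)} If $\Ff(M)\cong\Ff(N)$, then $\bs M$ and $\bs N$ are homeomorphic. If $\Tt(M)\cong\Tt(N)$, then $\partial M$ and $\partial N$ are homeomorphic.

\emph{(iv)} Let $M=A\cup B$ with $A,B$ closed and semialgebraic. A function on $M$ whose restrictions lie in $\Ff(A)$ and $\Ff(B)$ lies in $\Ff(M)$. A function on $\partial M$ that is tame on $\partial A$ and on $\partial B$ is tame.
\end{lem}
\begin{proof}
(i) The map $h$ has polynomial growth. Extend $f\in\Ss(M)$ to $\R^m$ and apply \eqref{unif}.

(ii) As $h^{-1}$ has polynomial growth, $\tau\circ h=O(\tau^q)$ for some $q>0$. Hence composition with $h$ maps $\Ff(M)$ into $\Ff(N)$, and symmetrically. Moreover, $\Tt(M)$ is the ring of bounded elements of $\Ff(M)$ modulo those that tend to $0$ at infinity.

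(iii) In these rings the non-negative elements are exactly the squares, by (i). So an isomorphism preserves the order, the rational constants and the supremum norm. The bounded elements are dense in the ring of continuous functions on $\bs M$, respectively $\partial M$, and a compact Hausdorff space is determined by that ring.

(iv) Let $g_A,g_B$ be semialgebraic functions that approximate, respectively represent, the two restrictions. On $A\cap B$ we have $g_A-g_B=O(\tau^q)$, where $q$ is as large as we wish in the first case and is some positive rational number in the second. Extend $(g_A-g_B)/\tau^q$ to $b\in\Ss^*(B)$, and glue $g_A$ with $g_B+\tau^qb$.
\end{proof}

\subsection{Collars and projections}
A \emph{collar} of $M$ is a semialgebraic homeomorphism
\[
c:L\times(0,\delta]\to M\cap\{\tau\leq\delta\}
\]
with $L$ compact and $\tau(c(x,t))=t$. Its base $L$ is semialgebraically homeomorphic to $L(M)$. The first component of $c^{-1}$ induces a tame surjection $\pi:\partial M\to L$. We call such a map an \emph{$M$-projection}.

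\begin{lem}\label{proj}
\emph{(i)} Every tame map on $\partial M$ is an $M$-projection followed by a semialgebraic map.

\emph{(ii)} Let $\pi:\partial M\to L$ be an $M$-projection and $q:L\to L'$ a semialgebraic surjection. Then $q\circ\pi$ is an $M$-projection if and only if $q$ is a degeneration.
\end{lem}
\begin{proof}
(i) Let $f$ be a bounded semialgebraic map. Embed $M$ by $x\mapsto(\tau(x),\tau(x)x,f(x))$ and let $X$ be the closure of the image. Then $X$ is compact, $f$ and $\tau$ extend to $X$, and $X\setminus M=\{\tau=0\}$. By Shiota's triangulation theorem for functions (see \cite[Ch.~4]{cos}) we may identify $X$ semialgebraically with a simplicial complex on whose simplices $\tau$ is affine.

Choose $\delta>0$ smaller than the positive values of $\tau$ at the vertices, and put $L:=\{\tau=\delta\}$. Each $x\in L$ is uniquely $(1-s)a+sb$, where $a$ and $b$ lie in the faces of the carrier of $x$ spanned by the vertices with $\tau=0$ and with $\tau>0$ respectively. The collar $c(x,t):=(1-st/\delta)a+(st/\delta)b$ extends continuously to a map $L\times[0,\delta]\to X$. Therefore $\widehat f|_{\partial M}=f\circ c(\cdot,0)\circ\pi$.

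(ii) Let $c$ be a collar that gives $\pi$. If $q\circ\pi$ is given by a collar $c'$, then the homeomorphisms $q_t:=c'(\cdot,t)^{-1}\circ c(\cdot,t)$ tend uniformly to $q$ as $t\to0$. Indeed, a bounded semialgebraic map whose extension vanishes on $\partial M$ tends to $0$ at infinity. Conversely, given the homotopy $(q_s)$, take $c'(x,t):=c(q_t^{-1}(x),t)$.
\end{proof}

\section{Split maps and rigidity}\label{s2}

Let $\Aff$ be the finite dimensional vector space of affine functions on $\R^r$. A continuous map $\Phi$ from a compact space to $\R^r$ is \emph{split} if, for every $u\in\Aff$, the sets $\{u\Phi<0\}$ and $\{u\Phi>0\}$ have disjoint closures. Composition with a homeomorphism of the source preserves this property.

Tame maps are split. Indeed, if $f\in\Ss^*(M)$, the tame function defined by $f/(|f|+\tau)$ equals the sign of $\widehat f$ at each point of $\partial M$ where $\widehat f\neq0$.

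In \ref{ss21} and \ref{ss22} we fix a split map $\Phi:\partial N\to\R^r$, where $N\subset\R^n$. No assumption on dimensions is made there.

\subsection{Factorization through a polyhedron}\label{ss21}

\begin{lem}\label{factor}
Every non-empty open subset of $\Aff$ contains an open ball $\Omega$ for which there is a tame map $\lambda$ on $\partial N$ with the following property: for each $u\in\Omega$ the sign of $u\Phi(y)$ depends only on $\lambda(y)$.
\end{lem}
\begin{proof}
For $u$ in the given open set choose $g_u\in\Ss^*(\R^n)$ such that $\widehat{g_u}<-1$ on $\{u\Phi<0\}$ and $\widehat{g_u}>1$ on $\{u\Phi>0\}$. By \eqref{unif} there is an integer $e$ such that
\begin{equation}\label{slack}
|g_u(x+\tau(x)^e\xi)-g_u(x)|<1\qquad\text{for $\|\xi\|\leq1$ and $\|x\|$ large}.
\end{equation}
The set $\{g_u<0\}$ is a boolean combination of sign conditions on polynomials $R_j(x,p(u))$, where the $R_j(x,p)$ have integer coefficients and $p(u)$ is a tuple of real numbers. There are countably many possibilities for $e$, the $R_j$ and the boolean combination. By Baire's theorem they are the same for all $u$ in a somewhere dense set $\Delta$.

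Replace $\Delta$ by a somewhere dense subset for which the Zariski closure $V$ of $p(\Delta)$ is minimal. Then, if a polynomial $R$ does not vanish identically on $V$, the set $\{u\in\Delta:\ R(p(u))=0\}$ is nowhere dense. In particular $V$ is irreducible. Let $\Omega$ be a ball, inside the given open set, in which $\Delta$ is dense.

Discard the $R_j$ that vanish identically on $\R^n\times V$. For each remaining $j$ and each $x\in N$, the function
\[
\nu_j(x):\R^n\times V\to\R,\qquad(\xi,p)\mapsto R_j(x+\tau(x)^e\xi,p),
\]
is a \emph{non-zero} element of a fixed finite dimensional space of polynomial functions. Give that space a Euclidean norm. Then $x\mapsto(\nu_j(x)/\|\nu_j(x)\|)_j$ is a bounded semialgebraic map. Let $\lambda$ be the tame map that it defines.

Suppose that $\lambda(y)=\lambda(y')=(\ell_j)_j$, and that $u_0\Phi(y)$ and $u_0\Phi(y')$ have different signs for some $u_0\in\Omega$. After adding a small constant to $u_0$ we may assume $u_0\Phi(y)<0<u_0\Phi(y')$. As $\R^n\times V$ is irreducible, there is $\xi$ with $\|\xi\|\leq1$ such that $\prod_j\ell_j(\xi,\cdot)$ does not vanish identically on $V$. So we can find $u\in\Delta$ with
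\[
u\Phi(y)<0<u\Phi(y')\qquad\text{and}\qquad\textstyle\prod_j\ell_j(\xi,p(u))\neq0.
\]
Take $x,x'\in N$ close enough to $y,y'$ in $\bs N$. Each $R_j(\cdot,p(u))$ has the same sign at $x+\tau(x)^e\xi$ and at $x'+\tau(x')^e\xi$, namely that of $\ell_j(\xi,p(u))$. But by \eqref{slack} the first of these points lies in $\{g_u<0\}$ and the second does not. This is a contradiction.
\end{proof}

The conclusion remains true for any tame map through which $\lambda$ factors. Fix such a $\lambda$ whose image $P$ is a triangulated polyhedron. Note that $\lambda:\partial N\to P$ is a quotient map. For $u\in\Omega$ the sign of $u\Phi$ gives a partition
\[
P=P_u^-\sqcup Z_u\sqcup P_u^+,
\]
in which $P_u^-$ and $P_u^+$ are open. With $g_u$ as above, the semialgebraic set $B_u:=\lambda(\{\widehat{g_u}\leq0\})$ satisfies $P_u^-\subset B_u\subset P_u^-\cup Z_u$.

The union of the hyperplanes $\{u=0\}$, $u\in\Omega$, is open in $\R^r$. Hence $P_0:=\bigcup_{u\in\Omega}Z_u$ is open in $P$. If $\lambda(y)=\lambda(y')\in P_0$, then every $u\in\Omega$ that vanishes at $\Phi(y)$ vanishes at $\Phi(y')$, so $\Phi(y)=\Phi(y')$. Thus $\Phi=\varphi\circ\lambda$ on $\lambda^{-1}(P_0)$ for a continuous map $\varphi:P_0\to\R^r$.

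\subsection{Generic hyperplane sections}\label{ss22}
The word \emph{generic} will mean `outside a meager subset of $\Omega$'. We use twice the following remark: given countably many closed subsets of $\Omega$, a generic point is interior to each of those that contain it.

\begin{lem}\label{zeros}
Let $\sigma$ be a maximal closed simplex of $P$, of dimension $d$ and with relative interior $\sigma^0$, and let $u$ be generic. Then $u\varphi$ takes both signs in every neighborhood in $\sigma$ of a point of $Z_u\cap\sigma$. The set $Z_u\cap\sigma$ is semialgebraic, is empty or of pure dimension $d-1$, and is the closure of $Z_u\cap\sigma^0$.
\end{lem}
\begin{proof}
Let $O$ run over a countable basis of $\sigma\cap P_0$. If $u$ is interior to one of the closed sets $\{u:\ u\varphi\geq0\text{ on }O\}$ or $\{u:\ u\varphi\leq0\text{ on }O\}$, then $u\varphi$ has no zero in $O$. This proves the first assertion.

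In particular $Z_u\cap\sigma$ is nowhere dense in $\sigma$. Therefore $\cl(P_u^-\cap\sigma)=\cl(\Int_\sigma(B_u\cap\sigma))$ and $\cl(P_u^+\cap\sigma)=\cl(\Int_\sigma(\sigma\setminus B_u))$. These two sets are semialgebraic, and their intersection is $Z_u\cap\sigma$. Finally, $Z_u$ separates $O\cap\sigma^0$ for each convex open neighborhood $O$ in $\sigma$ of a point of $Z_u\cap\sigma$. So $Z_u\cap O\cap\sigma^0$ has dimension $d-1$.
\end{proof}

If $\varphi$ were a smooth submersion, one could recover $\varphi|_{Z_u}$ from the ratios of the normal velocities of $Z_u$ as $u$ moves, and these velocities are algebraic functions. The next proof carries this out in integrated form, which needs only continuity.

\begin{prop}\label{section}
For generic $u$ the map $\varphi|_{Z_u}$ is semialgebraic.
\end{prop}
\begin{proof}
It is enough to work in one maximal simplex $\sigma\subset\R^d$. If $d\leq1$, then $Z_u\cap\sigma$ is finite, so let $d\geq2$. We write points of $\R^d$ as $(x,z)\in\R^{d-1}\times\R$, and allow permutations and sign changes of the coordinates.

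\step{\ref{section}.1}{Charts.}
A \emph{chart} consists of a closed rational box $D\times I\subset\sigma^0\cap P_0$, points $x_1,\dots,x_l\in D$, a closed box $C\subset\R^l$, and a Nash function $W$ on a neighborhood of $D\times C$, with values in the interior of $I$, such that
\[
W(x_j,\kappa)=\kappa_j\qquad\text{for all $\kappa\in C$ and all $j$}.
\]
Fix $D\times I$. Consider an irreducible polynomial $R$ with $\partial R/\partial z\neq0$ on $D\times I$ and with opposite strict signs on the top and the bottom of this box. Its zero set in the box is the graph of a Nash function $w_R$.

Let $R'$ vary near $R$ among the polynomials of degree $\leq\deg R$, keeping one non-zero coefficient of $R$ fixed. The derivative of $R'\mapsto w_{R'}$ at $R$ sends $\dot R$ to the restriction of $-\dot R/(\partial R/\partial z)$ to the graph. It is injective, because a polynomial that vanishes on the graph is a multiple of $R$. Hence there are $x_1,\dots,x_l\in D$ such that $R'\mapsto(w_{R'}(x_j))_j$ is a local Nash diffeomorphism. Inverting it, we get a chart in which every $w_{R'}$ with $R'$ near $R$ has the form $W(\cdot,\kappa)$. By the Lindel\"of property, applied for each box and each degree, countably many charts suffice to represent all the functions $w_R$. We fix such a countable family.

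For each chart let $A$ be the set of $u\in\Omega$ for which there is $\kappa\in C$ with
\begin{equation}\label{sign}
(z-W(x,\kappa))\cdot u\varphi(x,z)\geq0\qquad\text{on }D\times I.
\end{equation}
It is closed in $\Omega$, as $C$ is compact.

Now fix a generic $u_0$. By Lemma \ref{zeros}, after deleting a nowhere dense semialgebraic subset from $Z_{u_0}\cap\sigma$ we are left with a Nash hypersurface $\Sigma\subset\sigma^0$ of the following kind. Near each point of $\Sigma$, the set $Z_{u_0}$ is the zero set of an irreducible polynomial with non-zero gradient, and $u_0\varphi$ has opposite signs on its two sides. So around each point of $\Sigma$ there are a chart and $\kappa^0\in C$ such that $u_0\varphi$ has exactly the sign of $z-W(x,\kappa^0)$. By genericity $u_0$ is interior to the corresponding set $A$. Put
\[
w(x):=W(x,\kappa^0),\qquad W_j(x):=\frac{\partial W}{\partial\kappa_j}(x,\kappa^0),\qquad\psi(x):=\varphi(x,w(x)).
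\]

\step{\ref{section}.2}{A functional equation.}
For $x\in D$ and $u\in\Omega$ define
\[
\omega(x,u):=\min I+\operatorname{meas}\{z\in I:\ u\varphi(x,z)<0\}.
\]
Let $u$ be interior to $A$, and let $\kappa^\veps$ satisfy \eqref{sign} for $u+\veps$, where $\veps>0$ is small. Then $\omega(x,u+\veps)\leq W(x,\kappa^\veps)\leq\omega(x,u)$, and the left term tends to the right one as $\veps\to0$. Using this first for $x=x_j$ and then for general $x$, we get
\begin{equation}\label{feq}
\omega(x,u)=W\big(x,\omega(x_1,u),\dots,\omega(x_l,u)\big).
\end{equation}
Moreover, $\omega(x,u)\to w(x)$ as $u\to u_0$, because $w(x)$ is the only zero of $u_0\varphi(x,\cdot)$.

\step{\ref{section}.3}{Differentiation in the mean.}
Fix $x\in D$ and $v\in\Aff$. For small $\delta>0$ put $\chi(b):=\max(\delta-|b|,0)$, and define
\begin{align*}
\Delta_s(x,b)&:=\omega(x,u_0+b)-\omega(x,u_0+b+sv),\\
J_\delta(x,v)&:=\int_I v\varphi(x,z)\,\chi(u_0\varphi(x,z))\,dz.
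\end{align*}
Fubini's theorem gives
\[
\int\Delta_s(x,b)\chi(b)\,db=\int_I\Big(\int_{-u_0\varphi(x,z)-s\,v\varphi(x,z)}^{-u_0\varphi(x,z)}\chi(b)\,db\Big)dz=sJ_\delta(x,v)+o(s)
\]
as $s\to0^+$. In the same way,
\[
\int|\Delta_s(x,b)|\chi(b)\,db\leq s\max_{D\times I}|v\varphi|\,J_\delta(x,1)+o(s).
\]
By \eqref{feq} and the mean value theorem, for $|b|\leq\delta$ and $0<s\leq\delta$ we have
\[
\Big|\Delta_s(x,b)-\sum_jW_j(x)\Delta_s(x_j,b)\Big|\leq\veps(\delta)\sum_j|\Delta_s(x_j,b)|,
\]
where $\veps(\delta)\to0$ as $\delta\to0$. Integrate against $\chi$, divide by $s$ and let $s\to0$. With $m_\delta:=\sum_jJ_\delta(x_j,1)>0$ we obtain
\begin{equation}\label{lin}
J_\delta(x,v)=\sum_jW_j(x)J_\delta(x_j,v)+o(m_\delta)\qquad(\delta\to0).
\end{equation}

The support of $\chi(u_0\varphi(x,\cdot))$ shrinks to $w(x)$ as $\delta\to0$, so
\[
J_\delta(x,v)=(v\psi(x)+o(1))\,J_\delta(x,1).
\]
Choose a sequence $\delta\to0$, independent of $x$ and $v$, along which each $J_\delta(x_j,1)/m_\delta$ has a limit $\rho_j$. Then $\sum_j\rho_j=1$. For $v=1$, equation \eqref{lin} says that $J_\delta(x,1)/m_\delta$ tends to $\sum_j\rho_jW_j(x)$. Taking for $v$ the coordinate functions, we conclude that
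\[
\Big(\sum_j\rho_jW_j(x)\Big)\psi(x)=\sum_j\rho_jW_j(x)\psi(x_j)\qquad\text{for all }x\in D.
\]
The factor on the left takes the value $\rho_i$ at $x_i$, so it is not identically zero. Thus the coordinates of $\varphi|_\Sigma$ are locally quotients of Nash functions.

\step{\ref{section}.4}{Conclusion.}
Let $\Sigma'$ be one of the finitely many connected components of $\Sigma$. On some open subset of $\Sigma'$, each coordinate of $\varphi$ satisfies an algebraic equation whose coefficients are polynomials, the leading one not identically zero on $\Sigma'$. By the identity principle the equation holds on all of $\Sigma'$. On each open cell of a suitable decomposition of $\Sigma'$, a continuous solution is one of finitely many disjoint semialgebraic branches. Taking closures of graphs, we see that $\varphi|_{Z_{u_0}\cap\sigma}$ is semialgebraic.
\end{proof}

\subsection{The rigidity theorem}
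A continuous map $\Phi:\partial N\to\R^r$ is \emph{generically tame} if, for each $u$ in some dense open subset of $\Aff$, there is $\delta>0$ such that the truncation $\max(-\delta,\min(u\Phi,\delta))$ is tame. To prove this property for $\widehat f\circ\gamma$ we apply Proposition \ref{section} to the inverse of $\gamma$.

\begin{thm}\label{rigid}
Under the hypotheses of Theorem \emph{\ref{main4}}, the map $\Phi:=\widehat f\circ\gamma$ is generically tame.
\end{thm}
\begin{proof}
The map $\Phi$ is split. Starting from any non-empty open subset of $\Aff$, take $\Omega$ and $\lambda:\partial N\to P\subset\R^a$ as in \ref{ss21}. By Lemma \ref{proj}(i) we may assume that $\lambda$ is an $N$-projection. Then all maximal simplices of $P$ have dimension $\geq2$. Put
\[
G:=\{(\lambda(y),\Phi(y)):\ y\in\partial N\}\subset P\times\R^r.
\]

\step{\ref{rigid}.1}{There is a dense sequence of affine functions $v_i$ on $\R^a$ such that each set $G_i:=\{(x,b)\in G:\ v_i(x)=0\}$ is semialgebraic.}

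The map $\Psi:=\lambda\circ\gamma^{-1}$ on $\partial M$ is split. Apply \ref{ss21} to $\Psi$ and to any non-empty open set of affine functions on $\R^a$. We get a tame map $\mu$ on $\partial M$, sets $Z'_v$, and a continuous map $\psi$ with $\Psi=\psi\circ\mu$ over these sets. We may refine $\mu$ so that $\widehat f|_{\partial M}=q\circ\mu$ with $q$ semialgebraic. Then $G\cap\{v=0\}$ is the image of $Z'_v$ under $(\psi,q)$. By Proposition \ref{section} it is semialgebraic for generic $v$.

\smallskip
Let $K\subset\R$ be a countable field over which the simplices of $P$ and all the $G_i$ are defined. Let $K_u\subset\R$ be the real closure of the field generated by $K$ and the coefficients of $u$.

\step{\ref{rigid}.2}{For generic $u\in\Omega$ the set $\cl(P_u^-)$ is semialgebraic and defined over $K_u$.}

Let $\sigma$ be a maximal simplex. By Lemma \ref{zeros} the semialgebraic set $Z_u\cap\sigma$ has no isolated points. Each arc in it meets some hyperplane $\{v_i=0\}$, so the sets $Z_u\cap\sigma\cap\{v_i=0\}$ have dense union in $Z_u\cap\sigma$. Each of them is the projection of $\{(x,b)\in G_i:\ x\in\sigma,\ u(b)=0\}$, so it is defined over $K_u$. By the transfer principle, applied to intersections with rational balls, the points with coordinates in $K_u$ are dense in each of them, and hence in $Z_u\cap\sigma$.

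Consequently the Zariski closure $H$ of $Z_u\cap\sigma$ is defined over $K_u$, and $\dim H<\dim\sigma$. The connected components of $\sigma\setminus H$ are defined over $K_u$, and each lies in $P_u^-$ or in $P_u^+$. The closure of $P_u^-\cap\sigma$ is the union of the closures of the components of the first kind. This proves the claim.

\step{\ref{rigid}.3}{There is a ball $\Omega'\subset\Omega$ such that $\{(x,u)\in P\times\Omega':\ x\in P_u^-\}$ is semialgebraic.}

By the last step, for generic $u$ the set $\cl(P_u^-)$ is the fiber over $u$ of one of the countably many semialgebraic subsets of $P\times\Aff$ defined over $K$. By Baire's theorem one such subset $T$ serves for all $u$ in a dense subset $\Delta$ of some ball $\Omega'\subset\Omega$.

Let $x=\lambda(y)$ and $T_x:=\{u\in\Omega':\ (x,u)\in T\}$. If $u\in\Delta$ and $u\Phi(y)\neq0$, then $u\in T_x$ if and only if $u\Phi(y)<0$. A semialgebraic subset of $\Omega'$ that misses $\Delta$ is nowhere dense. So $T_x$ differs by a nowhere dense set from $\{u\in\Omega':\ u\Phi(y)<0\}$, which is the trace of an open half-space. It follows that $x\in P_u^-$ if and only if $u\in\Int(\cl(\Int(T_x)))$, and this condition is semialgebraic in $(x,u)$.

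\smallskip
Finally let $u\in\Omega'$, and choose $\delta>0$ with $u-b\in\Omega'$ for $|b|\leq\delta$. The truncation of $u\Phi$ to $[-\delta,\delta]$ is $\lambda$ followed by the function
\[
x\mapsto\inf\big(\{b\in[-\delta,\delta]:\ x\in P^-_{u-b}\}\cup\{\delta\}\big).
\]
This function has semialgebraic graph, and it is continuous because $\lambda$ is a quotient map. So the truncation is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $\Omega\subset\Aff$ be the dense open set given by Theorem \ref{rigid}. Let $E$ be the set of points of $\Phi(\partial N)$ at which no $u\in\Omega$ vanishes. It is compact. It is totally disconnected, because any two of its points are separated by the zero set of some $u\in\Omega$.

If $b\in\Phi(\partial N)\setminus E$, there are linearly independent $u_1,\dots,u_r\in\Omega$ that vanish at $b$. Over a small neighborhood of $b$, the map $\Phi$ is an affine function of the tame truncations of the $u_i\Phi$. At points outside $\Phi(\partial N)$ the assertion is vacuous.
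\end{proof}

\section{Homeomorphisms between remainders}\label{s3}

Call a homeomorphism $\gamma:\partial N\to\partial M$ \emph{regular} if both $\gamma$ and $\gamma^{-1}$ pull tame maps back to generically tame maps. By Theorem \ref{rigid} this is automatic if $M$ and $N$ have local dimension $\geq3$ near infinity. In general, Lemma \ref{lowdim} replaces any homeomorphism by a regular one.

\subsection{Towers of cubical complexes}
A \emph{cubical complex} is a union of closed faces of a cube $[0,1]^r$. A \emph{ramp} is a function $\theta:\R\to[0,1]$ that is $0$ on $(-\infty,a]$, is $1$ on $[b,+\infty)$ and is affine on $[a,b]$, where $0<a<b<1$.

A product of ramps $\theta=\theta_1\times\cdots\times\theta_r$ restricts to a degeneration of each cubical complex $Q\subset[0,1]^r$ onto itself. Indeed, for $s>0$ the map $(1-s)\theta+s\id$ is a homeomorphism of each face of the cube.

\begin{lem}\label{cube}
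Let $P$ be a compact semialgebraic set and $p:P\to[0,1]^r$ a semialgebraic map. There are a product of ramps $\theta$ and a semialgebraic homeomorphism of $P$ onto a cubical complex whose first $r$ coordinates are $\theta\circ p$.
\end{lem}
\begin{proof}
Apply Hardt's theorem to the projection $P\times(0,1)^r\to(0,1)^r$, $(x,b)\mapsto b$, and to the subsets $\{p_i(x)\leq b_i\}$ and $\{p_i(x)\geq b_i\}$. We get a box $\prod_i[a_i,a_i+\veps]\subset(0,1)^r$ and a continuous semialgebraic family of homeomorphisms $T_b$ of $P$, for $b$ in this box. Each $T_b$ carries $\{p_i\leq b_i\}$ onto $\{p_i\leq a_i\}$ and $\{p_i\geq b_i\}$ onto $\{p_i\geq a_i\}$.

Let $\theta_i$ be the ramp on $[a_i,a_i+\veps]$. The graph of $\theta\circ p$ is the set of $(z,x)\in[0,1]^r\times P$ such that, for all $i$,
\[
z_i<1\ \Rightarrow\ p_i(x)\leq a_i+\veps z_i,\qquad z_i>0\ \Rightarrow\ p_i(x)\geq a_i+\veps z_i.
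\]
The homeomorphism $(z,x)\mapsto(z,T_{a+\veps z}(x))$ carries this graph onto the set $P^*$ defined by the same conditions with $\veps=0$.

Triangulate $P$ compatibly with the sets $\{p_i\leq a_i\}$ and $\{p_i\geq a_i\}$. Dividing the barycentric coordinates by their maximum, we identify $P$ and all these sets with cubical complexes. Then $P^*$ is a union of products of a face of $[0,1]^r$ with a cubical complex, so it is a cubical complex.
\end{proof}

\begin{prop}\label{tower}
Let $\gamma:\partial N\to\partial M$ be a regular homeomorphism. Then $L(M)$ and $L(N)$ are interleaved by cubical complexes $Q_j\subset[0,1]^{r_j}$ and coordinate projections $p_j$. Moreover, there are an $M$-projection $\pi_0$ onto $Q_0$ and an $N$-projection $\pi_1$ onto $Q_1$ such that $\pi_0\circ\gamma=p_0\circ\pi_1$.
\end{prop}
\begin{proof}
Use $\gamma$ to identify both remainders with one space $Y$. Put $M_j:=M$ for $j$ even and $M_j:=N$ for $j$ odd. We construct inductively cubical complexes $Q_j\subset[0,1]^{r_j}$ and maps $\Pi_j:Y\to Q_j$ such that:
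\begin{itemize}
\item[(a)] $\Pi_j$ is tame both for $M$ and for $N$;
\item[(b)] for each $i\leq j$, the first $r_i$ coordinates of $\Pi_j$ form an $M_i$-projection onto $Q_i$.
\end{itemize}
The projection onto $Q_i$ will change with $j$, but $Q_i$ will not. We start with $r_{-1}=0$.

Suppose that $\Pi_j$ is given. By (a) and Lemma \ref{proj}(i) we have $\Pi_j=p\circ\lambda$, where $\lambda$ is an $M_{j+1}$-projection and $p$ is semialgebraic. Lemma \ref{cube} gives an $M_{j+1}$-projection $\pi$ onto a cubical complex $Q_{j+1}$, whose first $r_j$ coordinates are $\theta\circ\Pi_j$ for a product of ramps $\theta$. These coordinates are tame for both sets. By Lemma \ref{proj}(ii) and the remark on ramps, $\pi$ satisfies (b). It remains to make the new coordinates tame for $M_j$.

Since $\gamma$ is regular, for each $i>r_j$ there is an affine function $u_i$, as close as we like to $x_i-\frac12$, such that a truncation of $u_i\circ\pi$ is tame for $M_j$. Put $\zeta(t):=\min(1,4t,4-4t)$ and define a map $A$ on the cube by
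\[
A_i(x):=x_i\quad(i\leq r_j),\qquad A_i(x):=x_i+\zeta(x_i)\big(u_i(x)-x_i+\tfrac12\big)\quad(i>r_j).
\]
The map $A-\id$ is small and has small Lipschitz constant. So $A$ is injective and maps each open face into itself. By invariance of domain it is a homeomorphism of each face.

Let $\vartheta$ be the ramp on $[\frac12-\delta,\frac12+\delta]$, with $\delta$ small. For $i>r_j$ we have $\vartheta\circ A_i=\vartheta\circ(u_i+\frac12)$ on the cube, so $\vartheta\circ A_i\circ\pi$ is tame for both sets. The map that keeps $x_i$ for $i\leq r_j$ and replaces $x_i$ by $\vartheta(A_i(x))$ for $i>r_j$ is a degeneration of $Q_{j+1}$ onto itself. Its composition with $\pi$ is the required $\Pi_{j+1}$.

By (b), forgetting the last coordinates maps $Q_{j+1}$ onto $Q_j$. By (b) and Lemma \ref{proj}(ii), the map $Q_{j+2}\to Q_j$ is a degeneration. For the last assertion take $\pi_1:=\Pi_1$.
\end{proof}

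\subsection{From towers to formal homeomorphisms}
Brown \cite{br} proved that the inverse limit of a sequence of near-homeomorphisms of a compact metric space is homeomorphic to that space. We need a version with a parameter and with semialgebraic estimates.

\begin{lem}\label{brown}
Let $X_0\leftarrow X_1\leftarrow\cdots$ be a sequence of degenerations, with composites $q_{ij}:X_j\to X_i$, inverse limit $X$ and projections $\pr_j:X\to X_j$. There are a continuous family of homeomorphisms $G_t:X\to X_0$ and continuous semialgebraic families of homeomorphisms $g_{j,t}:X_j\to X_0$, for $t\in(0,1]$, such that $g_{0,t}=\id$ and, for $i\leq j$,
\[
\|G_t-g_{j,t}\circ\pr_j\|\leq t^{j+1},\qquad\|\pr_i\circ G_t^{-1}-q_{ij}\circ g_{j,t}^{-1}\|\leq2^{-j}t^{j+1}.
\]
\end{lem}
\begin{proof}
Suppose that $g_{j,t}$ is given, and let $(q_s)$ be a homotopy showing that $q_0=q_{j,j+1}$ is a degeneration. We choose first $\delta_j(t)$ and then $s_j(t)$, both of the form $at^b$ with $0<a\leq1$ and $b$ a positive integer. We require that $\delta_j(t)\leq t^{j+1}$, that $\delta_j\leq\delta_{j-1}/2$ if $j>0$, and that
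\begin{gather}
\|g_{j,t}(x)-g_{j,t}(x')\|\leq\delta_j(t)\ \Longrightarrow\ \|q_{ij}(x)-q_{ij}(x')\|\leq2^{-j}t^{j+1}\quad(i\leq j),\label{mod}\\
\|g_{j,t}\circ q_s-g_{j,t}\circ q_0\|\leq\delta_j(t)/2\qquad(0\leq s\leq s_j(t)).\notag
\end{gather}
This is possible. The supremum of the admissible values is a function of $t$ with semialgebraic graph, and by compactness it is bounded away from $0$ on compact subsets of $(0,1]$. Put $g_{j+1,t}:=g_{j,t}\circ q_{s_j(t)}$.

The surjections $g_{j,t}\circ\pr_j$ converge, uniformly in $x$ and $t$, to surjections $G_t$ with $\|G_t-g_{j,t}\circ\pr_j\|\leq\delta_j(t)$. If $G_t(x)=y$, apply \eqref{mod} to $\pr_j(x)$ and $g_{j,t}^{-1}(y)$. We get $\|\pr_i(x)-q_{ij}(g_{j,t}^{-1}(y))\|\leq2^{-j}t^{j+1}$ for all $i\leq j$. So $y$ determines $x$, and the second estimate holds.
\end{proof}

\begin{prop}\label{end}
Let $(Q_j,p_j)$ be an interleaving sequence. There is a formal homeomorphism $Q_1\times(0,1]\to Q_0\times(0,1]$ of the form $(x,t)\mapsto(h_t(x),t)$ such that $h_t\to p_0$ uniformly as $t\to0$.
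\end{prop}
\begin{proof}
The even and the odd subsequences have the same inverse limit $X$. Write $\pr_j:X\to Q_j$ for the projections. Lemma \ref{brown} gives $G_t:X\to Q_0$ and $g_{j,t}:Q_{2j}\to Q_0$ for the even subsequence, and $G'_t:X\to Q_1$ for the odd one. Put $h_t:=G_t\circ(G'_t)^{-1}$.

By the second estimate of the lemma, each map $(x,t)\mapsto\pr_{2j+1}((G'_t)^{-1}(x))$ is formal. By Lemma \ref{formal}(i), so is
\[
(x,t)\mapsto g_{j,t}\circ p_{2j}\circ\pr_{2j+1}\circ(G'_t)^{-1}(x).
\]
By the first estimate this map is within $t^{j+1}$ of $h_t(x)$. As $j$ is arbitrary, $(x,t)\mapsto h_t(x)$ is formal. The inverse is treated symmetrically. Finally $\|\pr_1\circ(G'_t)^{-1}-\id\|\leq t$, so the case $j=0$ shows that $h_t\to p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{lowdim} and Proposition \ref{tower} give (i)$\Rightarrow$(iv), with PL maps. Proposition \ref{end} gives (iv)$\Rightarrow$(iii). Lemma \ref{formal} gives (iii)$\Rightarrow$(ii)$\Rightarrow$(i).
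\end{proof}

\subsection{Links that are manifolds}
Besides the three-dimensional Poincar\'e theorem of Perelman, we use the following results.
\begin{itemize}
\item A uniform limit of homeomorphisms between compact polyhedra is cell-like, and a cell-like polyhedron is contractible \cite{la}.
\item A proper cell-like map between $n$-manifolds without boundary, $n\geq5$, can be approximated by homeomorphisms within any positive continuous majorant \cite{si}.
\item On a PL manifold $Q$ without boundary of dimension $\geq5$, a second PL structure defines a class in $H^3(Q;\Z/2)$. This class is natural for restriction to open sets, and it vanishes if and only if the two structures are isotopic \cite{ks}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main3}]
PL homeomorphic links clearly give homeomorphic remainders. Conversely, suppose that the remainders are homeomorphic. Take the tower of Proposition \ref{tower} and write $p:=p_0:Q_1\to Q_0$.

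\step{\ref{main3}.1}{The fibers of $p$ are contractible.}
Let $F_j\subset Q_j$ be the preimage of a point of $Q_0$. The PL maps $p_0p_1$ and $p_1p_2$ have contractible fibers. So $F_2$ is contractible and $F_3\to F_1$ is a homotopy equivalence. Since the latter factors through $F_2$, the fiber $F_1$ is contractible.

\step{\ref{main3}.2}{Dual cells.}
For a face $F$ of $Q_0$, let $D_F$ be the set of $x\in Q_0$ such that $x_i\leq\frac12$ if $x_i=0$ on $F$, $x_i\geq\frac12$ if $x_i=1$ on $F$, and $x_i=\frac12$ for the other $i$. It is a cone over the union $\dot D_F$ of the $D_{F'}$ with $F'\supsetneq F$. As $Q_0$ is a PL manifold, $D_F$ is a PL ball of dimension $n-\dim F$. By the first step $D'_F:=p^{-1}(D_F)$ is contractible.

Let $x\in Q_1$ and $I:=\{i\leq r_0:\ x_i=\frac12\}$. Near $x$ the complex $Q_1$ is a product $T\times\R^I$, where the coordinates $x_i$, $i\in I$, give the second factor. Since $Q_1$ is a PL manifold, so is $T$. If $x\in D'_F$, then near $x$ the set $D'_F$ is the product of $T$ with an orthant. Hence $D'_F$ is a compact PL manifold of dimension $n-\dim F$ with boundary $p^{-1}(\dot D_F)$.

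\step{\ref{main3}.3}{Straightening.}
We construct $p':Q_1\to Q_0$ with $(p')^{-1}(D_F)=D'_F$, by induction on $\dim D_F$. If $\dim D_F\leq3$, then $D'_F$ is a PL ball, and we extend the PL homeomorphism of the boundaries by coning. This settles the case $n\leq3$. If $n=4$, it shows that $Q_1$ arises from $Q_0$ by replacing balls with contractible PL manifolds bounded by $3$-spheres, which is the assertion.

Let $n\geq5$. If $\dim D_F\geq4$, choose a PL collar $\partial D'_F\times[0,1]$ in $D'_F$, and a PL identification of $D_F$ minus its center with $\dot D_F\times[0,1)$. Extend $p'$ by $p'\times\id$ on $\partial D'_F\times[0,1)$, and send the rest of $D'_F$ to the center. Each fiber of the resulting map is a point or is homeomorphic to some $D'_F$, so $p'$ is cell-like. Moreover, $p'$ is a PL homeomorphism over a neighborhood of the union $S$ of the cells $D_F$ of dimension $\leq3$.

Apply the approximation theorem over the complement of a smaller closed neighborhood of $S$. We obtain a homeomorphism $Q_1\to Q_0$ that is PL over a neighborhood of $S$. The class in $H^3(Q_0;\Z/2)$ of the transported PL structure therefore vanishes on $S$. Restriction to the $3$-skeleton $S$ is injective on $H^3$, so this class is zero. Hence $Q_1$ and $Q_0$ are PL homeomorphic.
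\end{proof}

\section{Homeomorphisms between maximal spectra}\label{s4}

To prove Theorem \ref{main1} we must fit the formal homeomorphism of Proposition \ref{end}, which is defined only near infinity, to a given homeomorphism $N\to M$.

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{formal} gives (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Let $\gamma:\bs N\to\bs M$ be a homeomorphism. By \cite[Thm.~4]{fg2} we have $\gamma(N)=M$, and so $\gamma(\partial N)=\partial M$. We assume here that $\gamma|_{\partial N}$ is regular. The change needed otherwise is given in \ref{ssA2}.

Take $\pi_0,\pi_1$ from Proposition \ref{tower}, with corresponding collars $c_0,c_1$, and take $h_t$ from Proposition \ref{end}. Let $\overline M$ be the compactification obtained by adding $Q_0\times\{0\}$ to $M$ along $c_0$. For small $\delta$ consider the embedding
\[
c:Q_0\times(0,\delta]\to M,\qquad c(x,t):=\gamma\big(c_1(h_t^{-1}(x),t)\big).
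\]
We claim that
\begin{equation}\label{ext}
\text{$c$ extends continuously to $Q_0\times[0,\delta]\to\overline M$ by the identity on $Q_0\times\{0\}$.}
\end{equation}
Indeed, $\gamma$ is continuous on the compact space $\bs N$, and $\pi_0\circ\gamma=p_0\circ\pi_1$ on $\partial N$. So the first component of $c_0^{-1}(\gamma(c_1(z,t)))$ tends to $p_0(z)$ as $t\to0$, uniformly in $z$. Also $p_0\circ h_t^{-1}\to\id$ uniformly. This proves \eqref{ext}.

Now $c$ and $c_0$ are two topological collars of $Q_0\times\{0\}$ in $\overline M$. We compare them by the familiar device of an external collar (cf.\ \cite{con}). Attach $Q_0\times[-\delta,0]$ to $\overline M$ to get a space $M^+$. The collar $c$ identifies a closed neighborhood of the attached part with $Q_0\times[-\delta,\delta]$. Define a homeomorphism $e:M^+\to\overline M$ by $(x,t)\mapsto c(x,(t+\delta)/2)$ on this neighborhood and by the identity elsewhere. Define $e_0$ from $c_0$ in the same way.

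Then $e_0\circ e^{-1}\circ c=c_0$ on $Q_0\times[0,\delta/2]$. Hence $e_0\circ e^{-1}\circ\gamma:N\to M$ is a homeomorphism that sends $c_1(z,t)$ to $c_0(h_t(z),t)$ for $t\leq\delta/2$. It is a formal homeomorphism by Proposition \ref{end} and Lemma \ref{formal}(iv).
\end{proof}

\begin{examples}\label{ex}
(i) In each dimension $n\geq5$ there are closed PL manifolds $L,L'$ that are homeomorphic but not PL homeomorphic \cite{ks}. The sets $L\times(0,1]$ and $L'\times(0,1]$ are homeomorphic, and so are their obvious compactifications. By Theorem \ref{main3} their remainders are not homeomorphic, and hence neither are their maximal spectra.

(ii) Let $H$ be the Poincar\'e homology sphere and $M$ the open cone over its double suspension. By the double suspension theorem \cite{ca}, $L(M)$ is homeomorphic to the $5$-sphere and $M$ is homeomorphic to $\R^6$. Nevertheless, $\partial M$ is not homeomorphic to $\partial\R^6$.

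Otherwise, take the cubical tower with $N=\R^6$, and an edge $F$ of the singular circle of $Q_0$. Then $\dot D_F\cong H$, and the dual cells in $\dot D_F$ are balls. The description of $D'_F$ in (\ref{main3}.2) needs only that $Q_1$ is a PL manifold. So $D'_F$ is a compact contractible PL $4$-manifold, and its boundary is $H$ by the first part of (\ref{main3}.3). This is impossible, because $H$ has non-zero Rokhlin invariant.

(iii) Let $\Lambda_1,\Lambda_2$ be the lens spaces $L(7,1)$ and $L(7,2)$. Let $X_i$ be the polyhedron obtained from $\Lambda_i\times[-1,1]^5$ by coning off the boundary. Milnor \cite{mi} showed that $X_1$ and $X_2$ are not PL homeomorphic, although $\Lambda_1\times\R^5$ and $\Lambda_2\times\R^5$ are diffeomorphic, and hence PL homeomorphic.

Identify these two open manifolds. Exhaust them by compact sets $K_j\subset\Int K_{j+1}$ that are alternately of the forms $\Lambda_1\times[-a,a]^5$ and $\Lambda_2\times[-a,a]^5$. Let $Q_j$ be $K_j$ with its boundary collapsed to a point. These are semialgebraic sets, alternately semialgebraically homeomorphic to $X_1$ and to $X_2$, and there are semialgebraic collapsing maps $Q_{j+1}\to Q_j$. Each composite $Q_{j+2}\to Q_j$ collapses a conical neighborhood of the singular point, so it is a degeneration.

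Thus $X_1$ and $X_2$ are interleaved. By Theorems \ref{main2} and \ref{main1}, the sets $X_1\times(0,1]$ and $X_2\times(0,1]$ have homeomorphic remainders and homeomorphic maximal spectra, although their links at infinity are not semialgebraically homeomorphic.
\end{examples}

\appendix
\section{Parts of dimension at most two}\label{app}

\subsection{Modification of a homeomorphism between remainders}
Fix a collar $c$ of $M$ with polyhedral base $L$. For a closed semialgebraic set $A\subset L$ write $Y(A):=\partial(c(A\times(0,\delta]))$. Let $\Gamma:=\cl(L\setminus L^{\geq2})$, which is a finite graph. Let $V$ be the finite set of points of $\Gamma$ near which $L$ is not a $1$-manifold without boundary. The components of $\Gamma\setminus V$ are open edges and circles.

If $A$ is a point, so is $Y(A)$. We may thus regard $V$ as a subset of $\partial M$. Then
\[
\partial M=Y(L^{\geq2})\cup Y(\Gamma),\qquad Y(L^{\geq2})=\partial M^{\geq3},\qquad Y(L^{\geq2})\cap Y(\Gamma)\subset V.
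\]

\begin{lem}\label{lowdim}
For each homeomorphism $\gamma:\partial N\to\partial M$ there is a regular homeomorphism $\gamma^\sharp:\partial N\to\partial M$ that agrees with $\gamma$ on $\partial N^{\geq3}$.
\end{lem}
\begin{proof}
Let $A$ be an arc. By Lemma \ref{proj}, the space $Y(A)$ is a directed inverse limit of arcs and monotone surjections. So it is a linearly ordered continuum, whose ends correspond to those of $A$. Hence $Y(\Gamma)$ is obtained from $\Gamma$ by replacing arcs with such continua.

On the other hand, apply Lemma \ref{proj}(i) to $M^{\geq3}$. It shows that each non-empty open subset of $\partial M^{\geq3}$ contains the preimage, under some projection, of a non-empty open subset of the base. That subset contains a tripod. So our open set contains three ordered continua glued at a common end, and such a space does not embed in a linearly ordered one.

Consequently $R:=Y(\Gamma)\setminus V$ is the set of points of $\partial M$ that have an open neighborhood homeomorphic to an open interval of an ordered continuum. Next, $Y(\Gamma)$ is the union of $\cl(R)$ and the isolated points, and $\partial M^{\geq3}$ is the closure of the complement of $Y(\Gamma)$.

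The same holds for $N$, so $\gamma$ respects all these subsets. It therefore matches the vertices, edges and circles of the two graphs, together with their incidences. Choose a PL homeomorphism $g$ between the graphs that agrees with $\gamma$ on the vertices. Let $\gamma^\sharp$ be $\gamma$ on $\partial N^{\geq3}$, and the map induced by $g\times\id$ on the rest. It is regular by Theorem \ref{rigid}, applied to $\partial N^{\geq3}\to\partial M^{\geq3}$ and to its inverse, and by Lemma \ref{formal}(iv).
\end{proof}

\subsection{The general case of Theorem \ref{main1}}\label{ssA2}
Construct $\pi_0$, $\pi_1$ and $h_t$ from $\gamma^\sharp$, but define the embedding $c$ of Section \ref{s4} with the original $\gamma$. Each $h_t$ preserves local dimension, so the proof of \eqref{ext} is valid on $Q_0^{\geq2}\times[0,\delta]$. The rest of the proof in Section \ref{s4} uses only \eqref{ext}, the formality of $h_t$ and $h_t^{-1}$, and the fact that $\gamma:N\to M$ is a homeomorphism. It is therefore enough to achieve \eqref{ext} by changing $h_t$ and $\gamma|_N$ over the graph $\Gamma\subset Q_0$.

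Use $c_0$ to identify a neighborhood of infinity in $M$ with $Q_0\times(0,\delta_0)$, and take $\delta$ so small that $c$ maps into it. The points near which $Q_0\times(0,\delta)$ is a surface without boundary form finitely many strips and annuli, one over each component of $\Gamma\setminus V$. The map $c$ is a homeomorphism between neighborhoods of infinity. So it permutes the germs at $t=0$ of these strips and annuli, and of the lines over $V$, and it respects their incidences. By continuity it fixes the germs of the lines over $\Gamma\cap Q_0^{\geq2}$.

This permutation, together with its effect on orientations, is induced by a PL automorphism $g$ of $Q_0$ that is the identity on $Q_0^{\geq2}$. Replace $h_t$ by $g\circ h_t$. Then $c$ maps each line, strip and annulus into itself, preserving orientations. In particular \eqref{ext} holds on the lines.

Consider a closed strip, cut open if its edge is a loop. The map $c$ sends $[0,1]\times(0,\delta]$ onto the part of the strip below the cross-cut $c([0,1]\times\{\delta\})$. By the Schoenflies theorem this part, together with $[0,1]\times\{0\}$, is a closed disc. Choose a homeomorphism of $[0,1]\times[0,\delta]$ onto this disc that agrees with $c$ on the sides and the top and is the identity on the bottom. Use it in place of $c$ on the strip. Treat each annulus in the same way, using the two-dimensional annulus theorem.

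These changes affect neither the image of $c$ nor its values on $Q_0\times\{\delta\}$. So the new embedding comes from a new homeomorphism $N\to M$, and it satisfies \eqref{ext}. This completes the proof of Theorem \ref{main1}.\qed

\end{document}
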